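\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition for concentration\\ in Hawkes processes with inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hawkes processes with intensity $(\lambda+h*N)^+$, where the reproduction function $h$ is signed. Costa, Graham, Marsalle and Tran proved limit theorems and concentration inequalities when $h$ has bounded support and $\|h^+\|_1<1$. We replace the first assumption by a finite first moment, and the second by a Liouville property: the equation $x=(h*x)^+$ has no nonzero bounded solution on the negative half-line. We obtain an ergodic theorem, a central limit theorem, and a Bernstein inequality for functionals of linear growth. The Liouville property is also necessary for this inequality. It allows $\|h^+\|_1$ to be arbitrarily large, and for a class of functions containing all signed sums of two exponentials we determine the stability region exactly. The main step is a pathwise domination of the process by a moving average of variables with exponential tails.
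\end{abstract}

\section{Introduction and main results}

In a Hawkes process, each point modifies the future intensity by a translate of a reproduction function $h$. For $h\ge0$ the process is a superposition of branching clusters, it is stable exactly when $\|h\|_1<1$, and Reynaud-Bouret and Roy \cite{RR} used the clusters to prove concentration inequalities. Signed functions, which model inhibition, fall within the framework of Br\'emaud and Massouli\'e \cite{BM}.

Costa, Graham, Marsalle and Tran \cite{CGMT} proved an ergodic theorem, a central limit theorem and concentration inequalities for signed $h$ with bounded support and $\|h^+\|_1<1$. They dominate the process by the one with reproduction function $h^+$. This comparison discards the inhibition, so it cannot detect that inhibition may stabilize a supercritical excitation.

Here we find the exact condition for exponential concentration. At high activity the immigration and the noise are negligible, and the intensity follows the equation $x=(h*x)^+$. We show that if this equation has a Liouville property, then its approximate solutions are bounded by a convolution of their errors with a summable sequence. We apply this to each sample path of the intensity, which gives the domination that replaces the comparison with $h^+$. We then prove that a local perturbation of the process disappears after an integrable time, and conclude by martingale methods. Several types of points cause no additional difficulty, so we allow them. Related work is discussed at the end of this section.

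\subsection{Definitions and notations}

There are $d\ge1$ types, and $d=1$ is the setting of \cite{CGMT}. We write $|\cdot|$ for the $\ell^1$ norm on $\R^d$ and for the associated operator norm. Positive parts are taken coordinatewise. A \emph{configuration} is a vector of $d$ boundedly finite counting measures. For a vector measure $\mu$, we denote by $|\mu|$ the sum of the total variation measures of its coordinates, and by $\#\mu$ the mass of $|\mu|$. We set $S_t\mu=\mu(\cdot+t)$ and
\[
h*\mu(t)=\int_{(-\infty,t)}h(t-s)\,\mu(ds),
\]
and we identify a function $x$ with the measure $x(t)\,dt$.

\begin{defi}
Let $\lambda\in(0,\infty)^d$ and $h:(0,\infty)\to\R^{d\times d}$. The Hawkes process with initial condition $N^0$ is the random configuration $N$ equal to $N^0$ on $(-\infty,0]$ whose conditional intensity on $(0,\infty)$ is $\Lambda=(\lambda+h*N)^+$.
\end{defi}

The following is assumed throughout.

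\begin{hyp}\label{hyp}
The function $h$ is measurable and $\int_0^\infty(1+t)|h(t)|\,dt<\infty$.
\end{hyp}

Thus $H(t)=\int_t^\infty|h|$ is bounded and integrable. We fix a window length $A>0$, and assume $A\ge1$ after a change of time unit. The size of a configuration $\nu$ on $(-\infty,0]$ is
\[
\|\nu\|=\int\bigl(H(-s)+\ind_{\{s>-A\}}\bigr)\,|\nu|(ds).
\]
Initial conditions are always assumed to satisfy $\|N^0\|<\infty$ a.s. This is automatic if $h$ has bounded support, and it holds for the past of a stationary process of finite intensity. We write $\P_\m$ when $N^0$ has law $\m$, and $\P_\nu$ when $N^0=\nu$. A \emph{stationary version} is a Hawkes process whose law on $\R$ is shift invariant. The quantities of interest are time averages of
\[
f(X_t),\qquad X_t=(S_tN)|_{(-A,0]}.
\]
We denote by $\mathcal B$ the set of Borel functions $f$ such that $|f(\mu)|\le1+\#\mu$.

\begin{defi}
The function $h$ has the Liouville property {\rm(L)} if $x=0$ is the only bounded continuous function $x:(-\infty,0]\to\R_+^d$ such that
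\begin{equation}\label{fluid}
x(t)=\Bigl(\int_0^\infty h(s)\,x(t-s)\,ds\Bigr)^+,\qquad t\le0.
\end{equation}
\end{defi}

Taking suprema in \eqref{fluid} shows that (L) holds if the matrix $(\|h_{ij}^+\|_1)$ has spectral radius less than $1$. For $d=1$ this is the condition $\|h^+\|_1<1$.

\subsection{Main results}

\begin{thm}[Ergodic theorems]\label{t:erg}
Assume {\rm(L)}. There is a stationary version $N^*$, unique in law, and the size of its past has an exponential moment. Let $\pi_A$ be the law of $N^*|_{(-A,0]}$. For every initial law $\m$ the following holds.
\begin{enumerate}[\rm a)]
\item If $f$ is Borel, bounded on each set $\{\#\mu\le n\}$, and nonnegative or $\pi_A$-integrable, then $\frac1T\int_0^Tf(X_t)\,dt\to\pi_Af$ a.s.
\item The law of $(S_tN)|_{[0,\infty)}$ converges in total variation to that of $N^*|_{[0,\infty)}$.
\end{enumerate}
\end{thm}

\begin{thm}[Central limit theorem]\label{t:clt}
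Assume {\rm(L)} and let $f\in\mathcal B$. The stationary variance of $T^{-1/2}\int_0^Tf(X_t)\,dt$ has a finite limit $\sigma^2(f)$, and for every initial law
\[
\sqrt T\Bigl(\frac1T\int_0^Tf(X_t)\,dt-\pi_Af\Bigr)\xrightarrow[T\to\infty]{\rm in\ law}\mathcal N(0,\sigma^2(f)).
\]
\end{thm}

The next theorem is our principal result.

\begin{thm}[Concentration inequalities]\label{t:conc}
The following are equivalent.
\begin{enumerate}[\rm a)]
\item The function $h$ has property {\rm(L)}.
\item There is a law $\pi_A$ with $\int\#\mu\,\pi_A(d\mu)<\infty$ and, for each $\delta>0$, a constant $C$ such that for all initial laws $\m$, all $f\in\mathcal B$, $T\ge1$ and $\eps>0$,
\[
\P_\m\Bigl(\Bigl|\frac1T\int_0^Tf(X_t)\,dt-\pi_Af\Bigr|\ge\eps\Bigr)
\le3\,\E_\m\bigl(e^{\delta\|N^0\|}\bigr)\exp\Bigl(-\frac{T\eps^2}{C(1+\eps)}\Bigr).
\]
\item For every law $\m$ on finite configurations under which $\|N^0\|$ has exponential moments of all orders, there is $K<\infty$ such that
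\[
\limsup_{T\to\infty}\frac1T\log\P_\m\bigl(|N|(0,T]\ge KT\bigr)<0.
\]
\end{enumerate}
\end{thm}

When the support is bounded we also recover the renewal structure. Let $\tau_0$ be the first entrance time of $X$ in the empty configuration $\emptyset$, and $\tau$ the first time at which $X$ jumps to $\emptyset$.

\begin{cor}\label{c:ren}
Assume {\rm(L)} and that $h$ vanishes outside $(0,A]$. There are $\alpha>0$ and $C<\infty$ such that $\E_\nu(e^{\alpha\tau_0})\le C(1+\|\nu\|)$ for all $\nu$, and $\E_\emptyset(e^{\alpha(\tau+|N|(0,\tau])})<\infty$.
\end{cor}

The main theorems of \cite{CGMT} are deduced there from the Markov property of $X$ and exponential moments of $\tau_0$ and $\tau$. They therefore hold, for integrable $h$, with (L) in place of $\|h^+\|_1<1$.

We now give explicit criteria. Let $\hat h(s)=\int_0^\infty e^{-st}h(t)\,dt$ for $\Re s\ge0$.

\begin{thm}[Explicit criteria]\label{t:crit}
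Let $d=1$.
\begin{enumerate}[\rm a)]
\item If some $g\ge h$ satisfies Assumption~\ref{hyp} and $\sup_{\omega\in\R}\Re\hat g(i\omega)<1$, then {\rm(L)} holds.
\item If $\hat h(s)\ge1$ for some real $s\ge0$, then {\rm(L)} fails and there is no stationary version of finite intensity.
\item Suppose that $t\mapsto e^{ct}h(t)$ is monotone for some $c\in\R$. Then {\rm(L)}, the existence of a stationary version of finite intensity, and the condition that $\hat h(s)<1$ for all real $s\ge0$ are equivalent.
\end{enumerate}
\end{thm}

The choice $g=h^+$ in a) gives back the condition of \cite{CGMT}. The choice $g=h$ applies to $h(t)=-B(1-t)^+\cos(2\pi t)$ for every $B>0$, since $\int_0^1(1-t)\cos(ut)\,dt\ge0$ for all $u$. Here the support is bounded and $\|h^+\|_1$ is arbitrarily large.

Part c) applies to $h(t)=ae^{-\alpha t}+be^{-\beta t}$ with $a,b\in\R$ and $\alpha,\beta>0$. A stationary version of finite intensity exists if and only if
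\[
\alpha\beta-a\beta-b\alpha>0\quad\text{and}\quad a+b<\alpha+\beta+2\sqrt{\alpha\beta-a\beta-b\alpha},
\]
and then all our theorems apply. Stability of the linear equation $x=h*x$ would require $a+b<\alpha+\beta$. Part c) also covers $ae^{-\alpha t}-b(1+t)^{-\gamma}$ with $a,b>0$ and $\alpha\ge\gamma>2$.

\begin{rem}
Our results have the following limits. The constants are not explicit. We require $h^-$ to be integrable, which \cite{CGMT} does not. The necessity of {\rm(L)} concerns the number of points, hence unbounded $f$, and all the initial laws in Theorem~\ref{t:conc}~c). One may ask whether {\rm(L)} is necessary for the mere existence of a stationary version. Appendix~\ref{a:ex} shows that it is not when $d=4$. For $d=1$ we do not settle this question beyond Theorem~\ref{t:crit}.
\end{rem}

Several works have extended \cite{CGMT} while keeping a subcritical excitation. Large deviations are studied in \cite{CCC} and several types in \cite{SRR}. Regeneration with unbounded memory is obtained in \cite{Gr} for $h\ge0$, and in \cite{Ra} for signed $h$; exponential moments of the regeneration times there require an exponential tail for $h$. Zhu \cite{Zh} proved a central limit theorem for nonincreasing $h\ge0$ with a first moment, under a contraction condition. Davis and Kresin \cite{DK} give a Bernstein-type inequality for bounded support, under a contraction condition on $|h|$.

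Stabilization by inhibition was known for particular models, such as the two-population model of \cite{RL}. In discrete time, Costa, Maillard and Muraro \cite{CMM1,CMM2} found the stability region for memory two, apart from its boundary, and part of it for memory three. Theorem~\ref{t:crit}~c) is a continuous-time counterpart of their first result.

The closest work is that of Baeumer and Kresin \cite{BK}, who treat $h(t)=e^{-t}M$ with $M$ a matrix. Following the fluid limit method of queueing theory \cite{Da}, they show that global attractivity of $\dot y=-y+(My)^+$ yields an invariant law with finite second moment. They do not address uniqueness or convergence, and they prove a converse only for special matrices. Their main theorem is that both attractivity and stationarity are undecidable when $d$ is part of the input. Thus no algorithmic criterion should be expected in general.

\section{Domination of the Hawkes process}

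Constants $c,C>0$ depend only on $\lambda,h,A$ and may change from line to line. Let $I_k=(k-1,k]$ and $[\mu]_k=|\mu|(I_k)$. For a function $g$ on $(0,\infty)$, extended by zero, let $\bar g_i=\int_{i-1}^{i+1}|g|$ for $i\ge0$. With $*$ also denoting convolution of sequences,
\begin{equation}\label{block}
[g*\mu]\le\bar g*[\mu],\qquad\|\bar g\|_1\le2\|g\|_1.
\end{equation}
We shall use that if nonnegative sequences indexed by $k\ge1$ satisfy $a\le u+q*a$, where $q=(q_i)_{i\ge0}\ge0$ and $\|q\|_1<1$, then by iteration
\begin{equation}\label{iter}
a\le\Bigl(\sum_{n\ge0}q^{*n}\Bigr)*u.
\end{equation}

\subsection{The equation with an input}

Let $Q^1,\dots,Q^d$ be independent $(\F_t)$-Poisson processes of unit intensity on $(0,\infty)^2$. Given an \emph{input} $b\in L^1((0,\infty);\R^d)$, consider as in \cite{BM} the configuration $N$ on $(0,\infty)$ solving
\begin{equation}\label{eq}
N^i(dt)=Q^i\bigl(dt\times(0,\Lambda^i(t)]\bigr),\qquad\Lambda=(\lambda+b+h*N)^+.
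\end{equation}
The initial condition $\nu$ corresponds to $b=h*\nu$, for which $\|b\|_1\le\|\nu\|$. Random $\F_0$-measurable inputs are handled by conditioning.

The solution is built point by point and is pathwise unique. Choose $\rho>0$ with $\int e^{-\rho t}|h|\le\frac12$. Stopping at the $n$-th point and letting $n\to\infty$ gives
\begin{equation}\label{crude}
\E\int_0^\infty e^{-\rho t}|N|(dt)\le2\bigl(|\lambda|/\rho+\|b\|_1\bigr),
\end{equation}
so there is no explosion. The same weight gives Gronwall's inequality: if $u\ge0$ is integrable, vanishes before $t_0$, and $u\le v+|h|*u$ on $(t_0,T]$, then $\int_{t_0}^Te^{-\rho t}u\le2\int_{t_0}^Te^{-\rho t}v$.

\subsection{Domination by a moving average}

The following deterministic result is proved in Appendix~\ref{a:det}.

\begin{prop}\label{p:det}
Assume {\rm(L)}. There is a summable sequence $w\ge0$ such that every locally integrable $x:\R\to\R^d$ vanishing on $(-\infty,0]$ satisfies
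\[
[x]\le w*[x-(h*x)^+].
\]
Moreover, every function close enough to $h$ in $L^1$ has property {\rm(L)}.
\end{prop}

\begin{prop}\label{p:dom}
Assume {\rm(L)}. There is a summable sequence $W\ge0$ such that, for every input $b$, the solution of \eqref{eq} satisfies
\begin{equation}\label{dom}
[N]\le W*([b]+\zeta)\quad\text{a.s.},
\end{equation}
where $\zeta_k\ge1$ is $\F_k$-measurable and $\E(e^{c\zeta_k}\mid\F_{k-1})\le C$ for $k\ge1$.
\end{prop}

\begin{proof}
Let $M=N-\Lambda\,dt$ on $(0,\infty)$ and $a=[\Lambda]$. For $\eps\in(0,1)$ to be chosen, set
\[
Z_k=\sum_{i=1}^d\ \sup_{t\in I_k}\Bigl(|M^i(k-1,t]|-\eps\int_{k-1}^t\Lambda^i\Bigr)^+.
\]
Since $e^\theta-1-\theta\le\theta^2$ for $|\theta|\le1$, the processes $\exp(\pm\eps M^i(k-1,t]-\eps^2\int_{k-1}^t\Lambda^i)$ are supermartingales. Hence $\P(Z_k>y\mid\F_{k-1})\le2de^{-\eps y/d}$. By construction,
\[
M_k^*:=\sup_{t\in I_k}|M(k-1,t]|\le\eps a_k+Z_k,\qquad[N]\le2a+Z,\qquad[M]\le3a+Z.
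\]

Write $h=h_1+h_2$, where $h_1$ is $C^1$ with compact support in $(0,\infty)$ and $\|w\|_1\|h_2\|_1\le1/24$. Integration by parts on each $I_j$ gives $[h_1*M]\le u*M^*$, for a finitely supported sequence $u$ depending only on $h_1$. Since
\[
|\Lambda-(h*\Lambda)^+|\le|\lambda|+|b|+|h*M|,
\]
Proposition~\ref{p:det} and \eqref{block} give
\[
a\le w*\bigl(|\lambda|+[b]+(u+\bar h_2)*Z\bigr)+w*(\eps u+3\bar h_2)*a.
\]
Choose $\eps$ with $\eps\|w\|_1\|u\|_1\le1/4$. The sequence convolved with $a$ then has norm at most $1/2$. Now \eqref{iter} and $[N]\le2a+Z$ give \eqref{dom} with $\zeta=1+Z$.
\end{proof}

We record two consequences. By Jensen's inequality, $\E(e^{\theta\zeta_k}\mid\F_{k-1})\le e^{C\theta}$ for $0\le\theta\le c$. Hence, for deterministic weights $0\le\theta_k\le c$,
\begin{equation}\label{expm}
\E\exp\Bigl(\sum_k\theta_k[N]_k\Bigr)\le\exp\Bigl(C\|b\|_1+C\sum_k\theta_k\Bigr).
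\end{equation}
Also $\exp(c\sum_{j\le k}(\zeta_j-C))$ is a supermartingale, so its supremum has a tail bounded by $1/y$. There are thus a constant $K$ and a random variable $\Xi\ge0$, with $\E e^{c\Xi}\le C$, such that
\begin{equation}\label{lin}
|N|(0,t]\le Kt+C\|b\|_1+\Xi\qquad\text{for all }t\ge0.
\end{equation}

\section{An auxiliary coupling}

In this section we assume (L). Let $N,N'$ solve \eqref{eq} with the same $Q$ and with inputs $b,b'$. The point process of discrepancies $\Delta=|N-N'|$ has intensity
\begin{equation}\label{disc}
|\Lambda-\Lambda'|\le|b-b'|+|h|*\Delta.
\end{equation}
Considering its first point gives
\begin{equation}\label{first}
\P(\Delta(0,t]>0)\le\int_0^t|b-b'|.
\end{equation}
Let $\mathcal T\in[0,\infty]$ be the supremum of its points, with $\mathcal T=0$ if there are none. The lower bound in \eqref{trial} below goes back to \cite{BM}. The new point is that $\mathcal T$ is integrable without any contraction in \eqref{disc}.

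\begin{prop}\label{p:coup}
With $B=\int_0^\infty t\,|b(t)-b'(t)|\,dt$,
\[
\E\mathcal T+\E\bigl((|N|+|N'|)(0,\mathcal T+A]\bigr)\le C(1+B+\|b\|_1+\|b'\|_1).
\]
\end{prop}

\begin{proof}
By \eqref{lin} it suffices to bound $\E\mathcal T$, and we may assume $B<\infty$. Let
\[
D_t=\int_t^\infty|b-b'|+\int_{(0,t]}H(t-s)\,\Delta(ds),\qquad H_2(t)=\int_t^\infty H.
\]

\emph{Step 1: one attempt.} Let $\sigma$ be a stopping time and $\sigma'$ the first point of $\Delta$ after $\sigma$. We work on $\{\sigma<\infty\}$. On $(\sigma,\sigma']$ the intensity of $\Delta$ is at most $|b-b'|+|h|*(\Delta|_{(0,\sigma]})$. This function is $\F_\sigma$-measurable, and its integral over $(\sigma,\infty)$ is $D_\sigma$. So $\ind_{\{t<\sigma'\}}\exp(\int_\sigma^t|\Lambda-\Lambda'|)$, $t\ge\sigma$, is a martingale bounded by $e^{D_\sigma}$. This and the compensation formula give
\begin{equation}\label{trial}
\begin{aligned}
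\P(\sigma'=\infty\mid\F_\sigma)&\ge e^{-D_\sigma},\\
\E\bigl((\sigma'-\sigma)\ind_{\{\sigma'<\infty\}}\mid\F_\sigma\bigr)&\le B+\int_{(0,\sigma]}H_2(\sigma-s)\,\Delta(ds).
\end{aligned}
\end{equation}
For each $\eps>0$ there is $C_\eps$ with $H_2\le\eps+C_\eps H$. Indeed $H_2$ decreases continuously to $0$, and the nonincreasing function $H$ is positive wherever $H_2$ is. The last integral is therefore at most $\eps\Delta(0,\sigma]+C_\eps D_\sigma$.

\emph{Step 2: repeated attempts.} Fix $r\ge1$. Let $\sigma'_0=0$, let $\sigma_i=\inf\{t\ge\sigma'_{i-1}:D_t\le r\}$, and let $\sigma'_i$ be the first point of $\Delta$ after $\sigma_i$, with $\inf\emptyset=\infty$. Let $J$ be the first $i$ with $\sigma'_i=\infty$. By right continuity $D_{\sigma_i}\le r$ on $\{\sigma_i<\infty\}$, so on this event
\begin{equation}\label{succ}
\P(J=i\mid\F_{\sigma_i})\ge e^{-r}.
\end{equation}
In particular $J<\infty$ a.s., and $\mathcal T\le S:=\sigma_J$. Fix $T<\infty$. As $D>r$ on the intervals $[\sigma'_{i-1},\sigma_i)$,
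\[
S\wedge T\le\frac1r\int_0^TD_t\,dt+\sum_i(\sigma'_i-\sigma_i)\ind_{\{\sigma_i<T,\ \sigma'_i<\infty\}}.
\]
We have $\int_0^TD_t\,dt\le B+\|H\|_1\Delta(0,T]$. By \eqref{succ},
\[
\sum_i\P(\sigma_i<T)\le e^r,\qquad
\sum_i\E\bigl(\Delta(0,\sigma_i]\ind_{\{\sigma_i<T\}}\bigr)\le e^r\,\E\Delta(0,T].
\]
Step 1 then gives
\[
\E(S\wedge T)\le B+e^r(B+C_\eps r)+\bigl(\|H\|_1/r+\eps e^r\bigr)\E\Delta(0,T].
\]

\emph{Step 3: conclusion.} There is no discrepancy after $S$. Since \eqref{lin} holds for all $t$ simultaneously, it applies at the time $S\wedge T$, and
\[
\E\Delta(0,T]\le2K\,\E(S\wedge T)+C(1+\|b\|_1+\|b'\|_1).
\]
Choose $r$, and then $\eps$, so that $2K(\|H\|_1/r+\eps e^r)\le\frac12$. Absorb the term $\E(S\wedge T)$ on the left and let $T\to\infty$.
\end{proof}

\begin{cor}\label{c:coup}
\begin{enumerate}[\rm a)]
\item If $b'=0$, then for all $l,t>0$,
\[
\P(\mathcal T>t)\le\int_l^\infty|b|+\frac{C(1+l)(1+\|b\|_1)}t.
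\]
Consequently $\mathcal T<\infty$ a.s.\ for any two inputs.
\item If the initial conditions $\nu,\nu'$ agree on $(-\infty,-1]$ and $f\in\mathcal B$, then
\[
\E\int_0^\infty|f(X_t)-f(X'_t)|\,dt\le C(1+\|\nu\|+\|\nu'\|).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For a), compare the inputs $b$ and $b\ind_{(0,l]}$ by \eqref{first}, and then $b\ind_{(0,l]}$ and $0$ by Proposition~\ref{p:coup}. For b), we have $B\le\|H\|_1(\|\nu\|+\|\nu'\|)$. Since $X_t=X'_t$ for $t\ge\mathcal T+A$, the integral is at most $2(\mathcal T+A)+A(|N|+|N'|)(-A,\mathcal T+A]$, and Proposition~\ref{p:coup} applies.
\end{proof}

\section{Proof of the main results}

\subsection*{Proof of Theorem~\ref{t:erg}}

Extend $Q$ to all real times, and let $N^{(m)}$ be the process started empty at time $-m$. By \eqref{expm}, its expected number of points in any unit interval is at most $C$. For $m'\ge m$, the past of $N^{(m')}$ at time $-m$ thus provides an input $b$ with
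\[
\E\int_l^\infty|b|\le C\sum_{i\ge0}H(l+i),
\]
which tends to $0$ as $l\to\infty$. By Corollary~\ref{c:coup}~a), the probability that $N^{(m)}$ and $N^{(m')}$ differ after time $-m+t$ tends to $0$ as $t\to\infty$, uniformly in $m'\ge m$. Hence there is an adapted $N^*$ such that, for every $l$, $N^{(m)}=N^*$ on $(-l,\infty)$ with probability tending to $1$.

This limit is a shift-equivariant function of $Q$, so it is stationary and ergodic. By Fatou's lemma it satisfies \eqref{expm} with $b=0$ and $k\in\mathbb Z$, which gives the exponential moment. The inputs provided at time $0$ by $N^{(m)}$ converge in $L^1$, in probability, to that provided by $N^*$: the configurations agree on $(-l,0]$ with high probability, and the older points are controlled by the displayed bound. By \eqref{first}, $N^*$ solves \eqref{eq} with its own past as initial condition.

By Corollary~\ref{c:coup}~a), any Hawkes process driven by $Q$ coincides with $N^*$ after an a.s.\ finite time. This proves b) and uniqueness, and a) follows from Birkhoff's theorem.\qed

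\subsection*{Proof of Theorem~\ref{t:clt}}

By the same coupling it suffices to treat $N^*$, and we may take $T$ to be an integer. We use Gordin's martingale approximation \cite{Go}. Let $\F_k$ be generated by $Q$ up to time $k$, and set
\[
Y_j=\int_{I_j}(f(X_t)-\pi_Af)\,dt,\qquad P_k=\E(\cdot\mid\F_k)-\E(\cdot\mid\F_{k-1}),\qquad\Gamma_l=\sum_{j\ge l}|P_0Y_j|.
\]
Let $Y'_j$ be obtained by resampling $Q$ on $I_0$, so that $P_0Y_j=\E(Y_j-Y'_j\mid\F_0)$. The two pasts at time $0$ agree on $(-\infty,-1]$ and have square integrable sizes. Corollary~\ref{c:coup}~b) therefore gives $\Gamma_0\in L^2$.

The variables $\eta_k=\sum_{j\ge k}P_kY_j$ are stationary ergodic martingale differences in $L^2$. Since $\F_{-\infty}$ is trivial, $Y_j=\sum_{k\le j}P_kY_j$. By orthogonality and stationarity,
\begin{align*}
\Bigl\|\sum_{k=1}^T(Y_k-\eta_k)\Bigr\|_2^2
&=\sum_{k=1}^T\Bigl\|\sum_{j>T}P_kY_j\Bigr\|_2^2+\sum_{k\le0}\Bigl\|\sum_{j=1}^TP_kY_j\Bigr\|_2^2\\
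&\le\sum_{l=1}^T\E\Gamma_l^2+\sum_{l\ge1}\E\Bigl(\Gamma_l\sum_{j=l}^{l+T-1}|P_0Y_j|\Bigr)
\le2\sum_{l=1}^T\E(\Gamma_0\Gamma_l).
\end{align*}
The last step uses that each $j$ occurs for at most $T$ values of $l$, and that $\Gamma_l$ is nonincreasing. As $\Gamma_l\downarrow0$, the bound is $o(T)$. The central limit theorem for stationary ergodic martingale differences concludes the proof, with $\sigma^2(f)=\E\eta_0^2$.\qed

\subsection*{Proof of Theorem~\ref{t:conc}: a) implies b)}

We bound martingale increments by coupling, a method used for instance in \cite{CCKR}. Here the increments are unbounded, and \eqref{dom} controls their sum. Fix $\nu$, $f\in\mathcal B$ and $T\ge1$. Let $q=\lceil T\rceil$, $b=h*\nu$, $\beta=[b]$ and $F(N)=\int_0^Tf(X_t)\,dt$.

\emph{Step 1: the increments.} For a finite configuration $\mu$ on $(0,k]$, let $G_k(\mu)$ be the expectation of $F$ when $\mu$ is continued after time $k$ as a Hawkes process with no other past. Write $N_k=N|_{(0,k]}$ and
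\[
\xi_k=G_k(N_k)-G_{k-1}(N_{k-1}),\qquad U_k=1+\beta_k+\|S_{k-1}N_{k-1}\|.
\]
Then $\sum_{k\le q}\xi_k=F(N_q)-G_0$, where $G_0=\E_\emptyset F$.

Let $N'_k$ be the continuation of $N_{k-1}$ on $I_k$ driven by $Q$ without the input $b$, and let $\xi'_k=G_k(N'_k)-G_{k-1}(N_{k-1})$. Then $\E(\xi'_k\mid\F_{k-1})=0$, and $\P(\xi_k\ne\xi'_k\mid\F_{k-1})\le\beta_k$ by \eqref{first}.

By Corollary~\ref{c:coup}~b), the values of $G_k$ at two continuations of $N_{k-1}$, with $n$ and $n'$ new points, differ by at most $C(U_k+n+n')$. We bound the numbers of new points by Proposition~\ref{p:dom}, applied from time $k-1$. Since $G_{k-1}(N_{k-1})$ is the conditional mean of $G_k(N'_k)$, this gives
\[
|\xi_k|+|\xi'_k|\le C(U_k+\tilde\zeta_k),\qquad\E(e^{c\tilde\zeta_k}\mid\F_{k-1})\le C,
\]
for some $\tilde\zeta_k\ge0$. By the Cauchy--Schwarz inequality, $|\E(\xi_k\mid\F_{k-1})|\le CU_k\sqrt{\beta_k}$.

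Let $|\theta|\le c$. If $|\theta|U_k\le1$, the inequality $e^z\le1+z+z^2e^{|z|}$ gives
\[
\E(e^{\theta\xi_k}\mid\F_{k-1})\le1+C|\theta|U_k\sqrt{\beta_k}+C\theta^2U_k^2\le\exp(C\beta_k+C\theta^2U_k^2).
\]
If $|\theta|U_k>1$, this conditional expectation is at most $\exp(C|\theta|U_k)$. With $\psi(u)=u^2/(1+u)$, in both cases
\[
\log\E(e^{\theta\xi_k}\mid\F_{k-1})\le\Psi_k:=C\bigl(\beta_k+\psi(|\theta|U_k)\bigr).
\]
Thus $\exp(\sum_{j\le k}(\theta\xi_j-\Psi_j))$ is a supermartingale, and by Cauchy--Schwarz
\[
\E\exp\Bigl(\frac\theta2\sum_{k\le q}\xi_k\Bigr)\le\Bigl(\E\exp\sum_{k\le q}\Psi_k\Bigr)^{1/2}.
\]

\emph{Step 2: summation.} Since $H$ is nonincreasing and integrable, \eqref{dom} gives $U\le W'*(\beta+\zeta)$ for a fixed summable sequence $W'$. The function $\psi$ is convex and increasing, $\psi(u)\le\min(u,u^2)$, and $\psi(au)\le a^2\psi(u)$ for $a\ge1$. Jensen's inequality yields
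\[
\sum_{k\le q}\psi(|\theta|U_k)\le C\sum_{j\le q}\bigl(\psi(|\theta|\beta_j)+\psi(|\theta|\zeta_j)\bigr)\le C\|\nu\|+C\sum_{j\le q}\psi(|\theta|\zeta_j).
\]
For small $|\theta|$,
\[
\E\bigl(e^{C\psi(|\theta|\zeta_j)}\mid\F_{j-1}\bigr)\le1+C\theta^2\,\E\bigl(\zeta_j^2e^{C|\theta|\zeta_j}\mid\F_{j-1}\bigr)\le e^{C'\theta^2}.
\]
Hence $\E\exp\sum_{k\le q}\Psi_k\le\exp(C\|\nu\|+C\theta^2T)$. Moreover $|F(N)-F(N_q)|\le A(2+\|\nu\|+2|N|(0,A])$, which is controlled by \eqref{expm}. One more use of Cauchy--Schwarz gives
\begin{equation}\label{mgf}
\E_\nu e^{\theta(F-G_0)}\le\exp\bigl(C(1+\|\nu\|+\theta^2T)\bigr),\qquad|\theta|\le c.
\end{equation}

\emph{Step 3: centering.} Take $\theta=\pm c/\sqrt T$ in \eqref{mgf}. Jensen's inequality gives $|\E_\nu F-G_0|\le C(1+\|\nu\|)\sqrt T$. Integrating over the stationary past, $|T\pi_Af-G_0|\le C\sqrt T$. Since $|\theta|\sqrt T\le1+\theta^2T$, we may replace $G_0$ by $T\pi_Af$ in \eqref{mgf}. Raising to a small power and using Jensen's inequality again,
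\[
\E_\nu e^{\theta(F-T\pi_Af)}\le\tfrac32\exp(\delta\|\nu\|+C_\delta\theta^2T),\qquad|\theta|\le c_\delta.
\]
Markov's inequality with $|\theta|=\min(c_\delta,\eps/(2C_\delta))$, followed by integration in $\nu$, proves b).\qed

\subsection*{Proof of Theorem~\ref{t:conc}: b) implies c), and c) implies a)}

For the first implication, take $f(\mu)=\#\mu$ and use $\int_0^{T+A}\#X_t\,dt\ge A|N|(0,T]$.

For the second, let $x\neq0$ be a bounded solution of \eqref{fluid}. We construct a law $\m$ violating c). Extend $x$ to a locally integrable solution on $\R$, by contraction in $L^1(e^{-\rho t}dt)$.

\emph{Step 1: large amplification.} For $t\le0$ let
\[
R_t=\int_0^\infty\bigl(H(u)+\ind_{\{u<A\}}\bigr)|x(t-u)|\,du,
\]
which is bounded in $t$. Fix an integer $j\ge1$, and suppose that $\int_t^\infty|x|\le j^3R_t$ for all $t\le0$. Then $x\in L^1(\R)$. So $R_t\to0$ as $t\to-\infty$, and $x=0$, a contradiction. After a translation depending on $j$, we thus have $\int_0^s|x|>j^3R_0$ for some $s>0$. Gronwall's inequality shows that $R_0>0$.

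\emph{Step 2: fluid limit.} Let $N^{[n]}$ be the Hawkes process whose initial condition $\nu^{[n]}$ is Poisson with intensity $nx\ind_{(-n,0]}$. Then $\|\nu^{[n]}\|/n\to R_0$ in probability. Let $\Lambda_n$ be its intensity on $(0,\infty)$ and $M_n$ its compensated measure on $(-n,\infty)$. By \eqref{crude}, $\E\int_0^s|\Lambda_n|=O(n)$.

Write $h=h_1+h_2$ with $h_1$ bounded and of bounded support. The $L^2$ isometry for $h_1$ and the triangle inequality for $h_2$ give
\[
\E\int_0^s|h*M_n|\le O(\sqrt n)+\|h_2\|_1O(n),
\]
where the last $O(n)$ does not depend on the decomposition. So the left side is $o(n)$. The function $u_n=|\Lambda_n/n-x|\ind_{(0,\infty)}$ satisfies
\[
u_n(t)\le\frac{|\lambda|+|h*M_n(t)|}n+H(n)\sup_{(-\infty,0]}|x|+|h|*u_n(t).
\]
By Gronwall's inequality, $\E\int_0^su_n\to0$. As $\E|M_n(0,s]|=O(\sqrt n)$, it follows that $|N^{[n]}|(0,s]/n\to\int_0^s|x|$ in probability. For large $n$, some realization $\nu_j$ of $\nu^{[n]}$ therefore satisfies
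\[
\|\nu_j\|\ge s+1,\qquad\P_{\nu_j}\bigl(|N|(0,s]\ge j^3\|\nu_j\|\bigr)\ge\tfrac12.
\]

\emph{Step 3: the initial law.} Let $\m=c_0\sum_je^{-j\|\nu_j\|}\delta_{\nu_j}$, where $c_0$ is the normalizing constant. Under $\m$, the size $\|N^0\|$ has all exponential moments. For $T_j=j^2\|\nu_j\|$,
\[
\P_\m\bigl(|N|(0,T_j]\ge jT_j\bigr)\ge\tfrac12c_0\,e^{-T_j/j}.
\]
Thus the upper limit in c) is zero for every $K$.\qed

\subsection*{Proof of Corollary~\ref{c:ren}}

The process $X$ is Markov, $\|\nu\|$ is comparable to $\#X_0$, and $b$ vanishes after time $A$. Since $W_i\to0$, \eqref{dom} gives an integer $m\ge A$ such that $\E_\nu\#X_m\le\frac12\#X_0+C$. If $\#X_0\le r$, there is no point in $(0,m]$ with probability at least $\exp(-|\lambda|m-r\|h\|_1)$, and then $X_m=\emptyset$. The geometric drift theorem \cite[Chapter~15]{MT}, applied to $(X_{km})_k$ with the function $1+\#X$ and the atom $\emptyset$, gives the bound on $\tau_0$.

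Under $\P_\emptyset$, the time $\tau$ is an exponential time plus the entrance time from a single point. So it has an exponential moment. By \eqref{lin}, so does $|N|(0,\tau]$.\qed

\subsection*{Proof of Theorem~\ref{t:crit}}

\emph{Part a).} This is the passivity argument of control theory \cite{DV}. Let $\kappa=\sup_\omega\Re\hat g(i\omega)$. A bounded solution of \eqref{fluid} satisfies $x^2=x\,(h*x)\le x\,(g*x)$. For $z=x\ind_{(-m,0]}$, Parseval's identity gives
\[
\int z^2\le\int z\,(g*z)+\|x\|_\infty^2\int t|g|\le\kappa\int z^2+\|x\|_\infty^2\int t|g|.
\]
Thus $x\in L^2$. We may then take $m=\infty$, for which the last term is absent, and $x=0$.

\emph{Part b).} By continuity $\hat h(s)=1$ for some $s\ge0$, and $e^{st}$ solves \eqref{fluid}. Suppose that $N$ is a stationary version of finite intensity. If $s=0$, then $\E\Lambda\ge\lambda+\E\Lambda$, which is absurd.

If $s>0$, let $\varphi(r)=\int_0^\infty e^{-su}h(r+u)\,du$. Then $\varphi(0)=1$, $\varphi'=s\varphi-h$ and $|\varphi|\le H$. The process $V_t=\int_{(-\infty,t]}\varphi(t-u)N(du)$ is stationary and integrable, and
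\[
dV_t=N(dt)+(sV_t-h*N(t))\,dt.
\]
Since $\Lambda-h*N\ge\lambda$, for every $E\in\F_0$
\[
\E\bigl((V_t+\lambda/s)\ind_E\bigr)\ge e^{st}\,\E\bigl((V_0+\lambda/s)\ind_E\bigr).
\]
The left side is bounded, so $V_0\le-\lambda/s$ a.s., and the same holds for each $V_t$. But the event $N(0,t]=0$ has positive probability given $\F_0$. On it, $|V_t|\le\int_{(-\infty,0]}H(t-u)N(du)$, which tends to $0$ a.s. This is a contradiction for large $t$.

\emph{Part c).} By b) and Theorem~\ref{t:erg}, it remains to prove (L) when $\hat h<1$ on $[0,\infty)$. Let $x\ne0$ be a bounded solution of \eqref{fluid}. Put $k(t)=e^{ct}h(t)$ and $Y(t)=e^{ct}h*x(t)$. For $t_0<t\le0$,
\[
Y(t)-Y(t_0)=\int_{t_0}^tk(t-u)Y^+(u)\,du+\int_{-\infty}^{t_0}\bigl(k(t-u)-k(t_0-u)\bigr)Y^+(u)\,du.
\]

We first show that $x>0$ on some left half-line. If $k$ is nonincreasing, the last integral is nonpositive. By Gronwall's inequality, $Y(t_0)\le0$ then implies $Y\le0$ after $t_0$, and the claim follows.

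If $k$ is nondecreasing, the last integral is nonnegative. Suppose that $Y>0$ on $[t-\delta,t)$ and $Y(t)=0$, with $\delta$ so small that $\int_0^\delta|k|<1$. Choosing for $t_0$ a maximum point of $Y$ on $[t-\delta,t]$ gives $Y(t_0)\le Y(t_0)\int_0^\delta|k|$, which is impossible. So $Y$ stays positive once it is positive. By Gronwall's inequality $x$ cannot vanish on a left half-line, and the claim follows again.

After a translation, $x>0$ and $x=h*x$ on $(-\infty,0]$. Integration over $(-m,0]$ gives $(1-\hat h(0))\int_{-m}^0x\le2\|x\|_\infty\|H\|_1$, so $x$ is integrable. Extend $x$ by zero, let $r=(h*x)\ind_{(0,\infty)}$, and let $\mathcal X(s)=\int_{-\infty}^0e^{-st}x(t)\,dt$. Since $x-h*x=-r$ on $\R$,
\[
(1-\hat h(s))\mathcal X(s)=-\hat r(s),\qquad s\in i\R.
\]
The function $\mathcal X$ is analytic on $\Re s<0$. The function $-\hat r/(1-\hat h)$ is analytic near $(0,\infty)$ and in a right half-disc centered at $0$. Both are continuous up to the imaginary axis near $0$. By Morera's theorem, they form one analytic function near the whole real axis.

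By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point \cite[Chapter~II, Theorem~5b]{Wi}. Hence $\mathcal X(s)$ converges for all $s>0$ and equals $-\hat r(s)/(1-\hat h(s))$. This tends to $0$ as $s\to\infty$, whereas $\mathcal X(s)\ge\mathcal X(0)>0$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{p:det}}\label{a:det}

\emph{Step 1: a uniform estimate.} We claim that there is $C_0$ such that, whenever the left side is finite,
\begin{equation}\label{sup}
\sup_{j\le0}\,[x]_j\le C_0\sup_{j\le0}\,[x-(h*x)^+]_j.
\end{equation}
Otherwise, after normalization and integer translation, there are functions $x_n$ on $(-\infty,0]$ with
\[
\sup_{j\le0}[x_n]_j\le1,\qquad[x_n]_0\ge\tfrac12,\qquad\sup_{j\le0}[x_n-(h*x_n)^+]_j\to0.
\]
By \eqref{block}, the functions $y_n=h*x_n$ satisfy $[y_n]_j\le2\|h\|_1$ and $[y_n(\cdot-\delta)-y_n]_j\le2\|h(\cdot-\delta)-h\|_1$ for $\delta>0$. By the Riesz--Kolmogorov theorem, a subsequence converges in every $L^1(I_j)$, $j\le0$, to some $y$. Along it $x_n\to x:=y^+$. By \eqref{block} and dominated convergence, $y=h*x$. Thus $x=(h*x)^+$ a.e., $\sup_j[x]_j\le1$ and $x\ne0$.

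To see that $x$ is bounded, write $|h|=g_1+g_2$, with $g_1,g_2\ge0$, $g_1$ bounded and of bounded support, and $\|g_2\|_1\le\frac12$. Then $|x|\le C+g_2*|x|$, so $|x|\le2C+g_2^{*n}*|x|$. The last term tends to $0$ in each $L^1(I_j)$. So $x$ is essentially bounded, and $(h*x)^+$ is a bounded continuous version of it. This contradicts (L) and proves \eqref{sup}.

If $\|g-h\|_1\le1/(4C_0)$, then by \eqref{block} the estimate \eqref{sup} holds for $g$ with the constant $2C_0$. In particular $g$ has property (L).

\emph{Step 2: a summable bound.} For $R\ge1$ let $h_R=h\ind_{(0,R]}$ and $g(t)=e^{t/R}h_R(t)$. Then
\[
\|g-h\|_1\le\frac{2\|H\|_1}R+H(R),
\]
so Step 1 applies to $g$ for large $R$. Let $x$ vanish on $(-\infty,0]$ and put $\tilde x(t)=e^{t/R}x(t)$. By homogeneity,
\[
\tilde x-(g*\tilde x)^+=e^{t/R}\bigl(x-(h_R*x)^+\bigr).
\]
Apply \eqref{sup} to the translates of $\tilde x$, and bound the supremum on the right by a sum. With $p_i=2eC_0e^{-i/R}$ for $i\ge0$, we obtain
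\[
[x]\le p*[x-(h_R*x)^+]\le p*[x-(h*x)^+]+p*\overline{(h-h_R)}*[x].
\]
The sequence convolved with $[x]$ has norm at most $8eC_0RH(R)$. This tends to $0$, because $RH(R)\le\int_R^\infty t|h|$. Fix $R$ large and apply \eqref{iter}.\qed

\subsection{A stationary process without the Liouville property}\label{a:ex}

\begin{prop}
There is an example with $d=4$ and bounded support in which \eqref{fluid} has an exponentially growing solution, and yet a stationary version of finite intensity exists.
\end{prop}

\begin{proof}
Let $g(t)=e^{-t}\begin{pmatrix}2&-2\\1&0\end{pmatrix}$. For this function, \eqref{fluid} gives $x_2=e^{-\cdot}*x_1$, and $x_1$ solves the scalar equation with reproduction function $(2-2t)e^{-t}$. The Laplace transform of the latter is $2s/(1+s)^2<1$. By Theorem~\ref{t:crit}~c), $g$ has property (L). By Proposition~\ref{p:det}, so has $g_A=g\ind_{(0,A]}$ for some $A\ge2$. Give all four types the immigration rate $\ell=1/(2A)$, and set
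\[
h=\begin{pmatrix}g_A&-\Theta\\-\Theta&g_A\end{pmatrix},\qquad\Theta=\ind_{(0,A]}\begin{pmatrix}\ell&\ell\\1&1\end{pmatrix}.
\]
Since $\int_0^A(2e^{-t}-\ell)\,dt>1$, there is $s>0$ with $\int_0^A(2e^{-t}-\ell)e^{-st}\,dt=1$. Then $x(t)=e^{st}(1,0,1,0)$ solves \eqref{fluid}.

Now start the process from $\emptyset$. Its first point belongs to one of the pairs of types $\{1,2\}$ and $\{3,4\}$. The other pair then has zero intensity until $X$ returns to $\emptyset$. Each excursion is therefore an excursion of the two-type process with function $g_A$. By Corollary~\ref{c:ren}, its duration and its number of points have exponential moments. The excursions are i.i.d.\ and separated by exponential times, so this regenerative process has a stationary version of finite intensity.
\end{proof}

\end{document}
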